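\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\title{Isospectral Dirac Operators and Real Structures\\[6pt] on Quantum Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
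\newcommand{\OP}{\mathrm{OP}}
\newcommand{\tp}{^{\mathrm{top}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which quantum symmetric spaces carry an equivariant isospectral Dirac operator with a real structure, and modulo which ideal. On the $q$-deformation of every simply connected compact spin symmetric space of rank one we construct a regular isospectral triple with the classical index pairings. It has a real structure whose commutant property holds modulo smoothing operators. The first order condition holds modulo smoothing operators on the spheres. On the complex and quaternionic projective spaces and on the Cayley plane it holds modulo operators of order $-3$, and this order is optimal. On irreducible spaces of higher rank no equivariant real structure exists, even modulo compact operators.
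\end{abstract}

\section{Introduction}

Equivariant Dirac operators that keep their classical spectrum under $q$-deformation were first found on $SU_q(2)$~\cite{DLSSV} and on the Podle\'s spheres~\cite{DLPS,DDLW}. D'Andrea, D\c{a}browski and Landi~\cite{DDL} then built one on the orthogonal quantum sphere $S^4_q$. Their spectral triple is regular and pairs non-trivially with an instanton projection. Like the earlier ones, it has a real structure for which the commutant property and the first order condition hold modulo smoothing operators. They asked whether the features shared by these examples are general, or are accidents of low dimension.

Since then, Neshveyev and Tuset~\cite{NT} have constructed isospectral Dirac operators on the quantum groups $G_q$, and Pal and Sundar~\cite{PS} have proved regularity for the equivariant triples on the odd spheres of Vaksman and Soibelman. Real spectral triples are known on the standard quantum projective spaces~\cite{DD}, but their spectrum grows exponentially. To our knowledge, the published isospectral examples with a real structure in the sense of~\cite{DDL} are all deformations of spheres.

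In this paper we settle the question on real structures for all the quantum symmetric spaces $X_q$ of Letzter~\cite{Let}. Here $X$ is an irreducible simply connected compact symmetric space and $0<q<1$. There are three cases.
\begin{itemize}
\item If $X$ is a sphere, the theorem of~\cite{DDL} just described holds in every dimension.
\item If $X$ is any other spin space of rank one, that is $\C P^{2m+1}$ with $m\geq1$, $\mathbb{H}P^m$ with $m\geq2$, or $\mathbb{O}P^2$, it holds with one change: the first order condition is satisfied modulo operators of order $-3$. No equivariant isospectral Dirac operator and equivariant real structure do better.
\item If $X$ has rank at least two, no equivariant antiunitary operator on spinors has the commutant property modulo compact operators. This does not depend on the Dirac operator.
\end{itemize}
Thus an equivariant real structure modulo smoothing operators characterizes the spheres. The precise statements are Theorems~\ref{thm:D}, \ref{thm:J}, \ref{thm:opt} and~\ref{thm:high}. As in~\cite{DDL}, real structures are required to be equivariant. We do not study the dimension spectrum.

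The proofs in~\cite{DDL} use explicit matrix coefficients. We replace them by one estimate: the intertwiners that describe spinors are concentrated near the highest weight. In rank one this makes left and right multiplications commute up to exponentially small terms. The first order condition then measures the second differences of the Dirac eigenvalues, which vanish only for spheres. In higher rank one can go to infinity along a wall of the Weyl chamber. There the commutant property becomes exact, and this is incompatible with unitarity.

\bigskip

Sect.~\ref{sec:pre} fixes the terminology. Sect.~\ref{sec:U} contains the estimates on $U_q(\fg)$-modules, and Sect.~\ref{sec:X} describes the spaces $X_q$ and their homogeneous bundles. In Sect.~\ref{sec:S} we introduce the Hilbert space of spinors and prove the concentration estimate. The Dirac operator in rank one is constructed in Sect.~\ref{sec:D}. Its real structure, and the optimality of the order $-3$, are the subject of Sect.~\ref{sec:J}. Finally, Sect.~\ref{sec:high} treats higher rank.

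\section{Preliminaries on real spectral triples}\label{sec:pre}

Let $(\A,\HH,D)$ be a spectral triple with $D$ invertible, and with grading $\gamma$ if it is even. Put $\delta=[|D|,\,\cdot\,]$ and $\OP^0=\bigcap_k\mathrm{dom}\,\delta^k$. The triple is \emph{regular} if $\A$ and $[D,\A]$ lie in $\OP^0$~\cite{CM}. The operators of order $-p$ and the smoothing operators are
$$
\OP^{-p}=\OP^0\,|D|^{-p}\;,\qquad \OP^{-\infty}=\bigcap\nolimits_{p>0}\OP^{-p}\;.
$$

\begin{df}
A \emph{real structure} of dimension $d$ is an antiunitary $J$ with $J^2=\pm1$, $JD=\pm DJ$ and, in the even case, $J\gamma=\pm\gamma J$, the signs being those of a $d$-dimensional spin manifold~\cite{Con}. An antiunitary $J$ has the \emph{commutant property}, respectively satisfies the \emph{first order condition}, modulo a class of operators $\mathcal I$ if
$$
[a,JbJ^{-1}]\in\mathcal I\;,\qquad\text{respectively}\qquad [[D,a],JbJ^{-1}]\in\mathcal I\;,\qquad\forall\;a,b\in\A\;.
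$$
\end{df}

Equivariance has the meaning of~\cite[Sect.~2.1]{DDL}: $D$ and $\gamma$ commute with the symmetry, and $J$ is the antiunitary part of an equivariant antilinear operator. We make this explicit in Sect.~\ref{sec:anti}. An equivariant $D$ is called \emph{isospectral} if on each isotypic component it has the eigenvalues and multiplicities of the classical Dirac operator.

\section{The Hopf algebra $U_q(\fg)$ and its modules}\label{sec:U}

Let $G$ be a simply connected compact semisimple Lie group, with complexified Lie algebra $\fg$, simple roots $\alpha_i$ and half sum of positive roots $\rho$. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $\U=U_q(\fg)$ has the usual generators $E_i$, $F_i$, $K_\beta=K_\beta^*$ and relations~\cite{KS}. With $K_i=K_{\alpha_i}$, our conventions are
$$
\Delta E_i=E_i\otimes K_i+1\otimes E_i\;,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i\;,\qquad E_i^*=K_iF_i\;.
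$$
A \emph{module} is a finite-dimensional $*$-representation of $\U$ with integral weights, and a \emph{module map} is a $\U$-linear map. For a vector $x$ we write $x^*=\inner{x,\cdot\,}$. The irreducible module $V_\lambda$ has a unit highest weight vector $w_\lambda$. A vector of weight $\lambda-\beta$ in $V_\lambda$ has \emph{depth} equal to the height of $\beta$. The isometric module maps
$$
\iota_{\lambda,\mu}:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu\;,\qquad w_{\lambda+\mu}\mapsto w_\lambda\otimes w_\mu\;,
$$
are coassociative. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on the highest weight that is being varied.

The conjugate Hilbert space $\overline W$ of a module is a module, with $h\bar x=\overline{R(h)^*x}$, where $R$ is the unitary antipode. The flip identifies $\overline{V\otimes W}$ with $\overline W\otimes\overline V$. Let $w_\lambda^-\in V_\lambda$ be the unit lowest weight vector obtained from $w_\lambda$, up to a positive factor, by applying maximal powers of the $F_i$ along a fixed reduced word for the longest Weyl group element $w_0$. Then $\iota_{\lambda,\mu}w^-_{\lambda+\mu}=w^-_\lambda\otimes w^-_\mu$. We identify $\overline V_{\!\lambda}$ with $V_{\lambda^*}$, where $\lambda^*=-w_0\lambda$, by $\bar w_\lambda=w^-_{\lambda^*}$. With this choice,
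\begin{equation}\label{eq:conj}
\overline{\iota_{\mu,\lambda}}=\iota_{\lambda^*,\mu^*}\;.
\end{equation}
Conjugating twice gives a unitary scalar $\varepsilon_\lambda$ on $V_\lambda$. It is $\pm1$, since everything is defined over $\R$. By continuity it has its classical value, and \eqref{eq:conj} gives $\varepsilon_{\lambda+\mu}=\varepsilon_\lambda\varepsilon_\mu$.

\subsection{Estimates near the highest weight}

\begin{lemma}\label{le:cas}
Fix $k\in\N$. The following hold uniformly in $\lambda$.
\begin{enumerate}
\item[(i)] $E_i$, $E_i^*$ and $K_i$ are bounded on the vectors of depth at most $k$ in $V_\lambda$.
\item[(ii)] If $x\in V_\lambda$ is a sum of vectors of depths $1,\ldots,k$, then $\|x\|\lesssim\sum_i\|E_ix\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the vector $l$ steps below the top of an $\alpha_i$-string of highest weight $m$. On it $K_i=q_i^{m-2l}$ and $E_i^*E_i=q_i^{m-2l}[l]_{q_i}[m-l+1]_{q_i}$. Both are bounded in $m$ for $l\leq k+1$, which gives (i).

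For (ii) we may take $x$ of weight $\nu\neq\lambda$. We use the quantum Casimir operator $\Omega=\sum_{\beta\geq0}\Omega_\beta$ of~\cite[Sect.~6.1]{Lus}. Here $\Omega_0=1$, and $\Omega_\beta$ is a fixed linear combination of products of a monomial of weight $-\beta$ in the $F_jK_j$ by a monomial of weight $\beta$ in the $E_j$. On $x$ it acts as $q^c$, where
$$
c=|\lambda+\rho|^2-|\nu+\rho|^2\geq2(\rho,\lambda-\nu)\geq2\;.
$$
Thus $(q^c-1)x=\sum_{\beta\neq0}\Omega_\beta x$, and only heights at most $k$ contribute. Since $F_jK_j$ is a multiple of $E_j^*$, part (i) bounds each term by a constant times $\sum_i\|E_ix\|$.
\end{proof}

Let $\mu$ be dominant and put $I_\mu=\{i\,|\,(\mu,\alpha_i)=0\}$. Let $\LL'_\mu$ be generated by $E_i,F_i,K_i^{\pm1}$ with $i\in I_\mu$, and let $\LL_\mu$ be generated by $\LL'_\mu$ and all the $K_\beta$. The \emph{top} $W\tp$ of a module, relative to $\mu$, is the $\LL_\mu$-submodule generated by its highest weight vectors. It is the largest $\LL_\mu$-submodule killed by the $E_i$ with $i\notin I_\mu$. We write $P$ for the orthogonal projection onto the top, in any module.

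We shall use the following elementary facts. The top of $V_\lambda$ is the irreducible $\LL_\mu$-module $Z_\lambda$ of highest weight $\lambda$. Hence $P$ commutes with module maps, and every $\LL_\mu$-linear map between tops extends uniquely to a module map. One has $V\tp\otimes W\tp\subset(V\otimes W)\tp$. Both $1\otimes P$ and $P\otimes1$ are injective on $(V\otimes W)\tp$. Indeed, a non-zero kernel would contain a highest weight vector, whereas the component of such a vector of least depth in either factor has depth zero in that factor.

Estimates of the next kind were considered, and in part conjectured, in~\cite{BGN}.

\begin{lemma}\label{le:top}
Let $\mu\neq0$ and put $n_\mu(\lambda)=\min_{i\notin I_\mu}(\lambda,\alpha_i)$.
\begin{enumerate}
\item[(i)] For fixed $V$ and $\lambda$, on $V\otimes V_{\lambda+n\mu}$ one has $\|P-1\otimes P\|=O(q^n)$.
\item[(ii)] If $x\in V_\mu$ has positive depth, then $\|\iota_{\mu,\lambda}^*(x\otimes w_\lambda)\|\lesssim q^{n_\mu(\lambda)}$ uniformly in $\lambda$.
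\end{enumerate}
\end{lemma}
\begin{proof}
(i) As an $\LL'_\mu$-module, $V\otimes Z_{\lambda+n\mu}$ does not depend on $n$. Let $x$ be a unit $\LL_\mu$-highest weight vector in it. Then $E_ix=0$ for $i\in I_\mu$, while $E_ix=(E_i\otimes K_i)x=O(q^n)$ for $i\notin I_\mu$. In each irreducible summand of $V\otimes V_{\lambda+n\mu}$ the vector $x$ has bounded depth. By Lemma~\ref{le:cas}, its projection $x'$ onto the highest weight vectors satisfies $\|x-x'\|=O(q^n)$.

The vector $x-x'$ is $\LL_\mu$-highest of the same weight as $x$, so $\|hx-hx'\|=\|hx\|\,\|x-x'\|$ for $h\in\LL'_\mu$. Therefore $\|(1-P)(1\otimes P)\|=O(q^n)$. By the injectivity noted above, the rank of $P$ is at most that of $1\otimes P$. The claim follows.

(ii) By Lemma~\ref{le:cas},
$$
\|\iota_{\mu,\lambda}^*(x\otimes w_\lambda)\|\lesssim\sum\nolimits_iq^{(\lambda,\alpha_i)}\|\iota_{\mu,\lambda}^*(E_ix\otimes w_\lambda)\|\;.
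$$
If $x$ has depth one, only indices $i\notin I_\mu$ contribute. The general case follows by induction on the depth.
\end{proof}

\section{The quantum symmetric spaces}\label{sec:X}

Let $X=G/K$ be irreducible, with $K=G^\theta$ and $\fg=\fk\oplus\fp$. We take $\theta$ in maximally split position. Thus the Cartan subalgebra meets $\fp$ in a Cartan subspace $\fa$, whose centralizer in $\fk$ is denoted $\fm$. A node $i$ is \emph{black} if $\theta\alpha_i=\alpha_i$. Otherwise it is \emph{white}, and then $\theta\alpha_i$ is a negative root. Put
$$
\Lambda=\big\{\lambda\ \text{integral}\ \big|\ \theta\lambda=-\lambda\,,\ \text{and}\ (\lambda,\alpha_i^\vee)\in2\Z\ \text{whenever}\ \theta\alpha_i=-\alpha_i\big\}\;.
$$
The dominant elements $\Lambda^+$ are the highest weights of the $G$-modules with a $K$-fixed vector. They form a free commutative monoid on $\mathrm{rank}\,X$ generators, whose supports partition the white nodes.

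Let $U_q(\fm)$ be generated by the black $E_i,F_i$ and by the $K_\beta$ with $\beta=\theta\beta$ in the root lattice. We use Letzter's coideal in the form of~\cite{Kolb}, with the roles of $E$ and $F$ exchanged. It is the algebra $\B$ generated by $U_q(\fm)$ and by elements
\begin{equation}\label{eq:B}
B_i=E_i+Y_iK_{\alpha_i+\theta\alpha_i}+s_i(K_i-1)\;,\qquad i\ \text{white}\;.
\end{equation}
Here $Y_i$ is a certain polynomial of weight $\theta\alpha_i$ in the $E_j^*$, and $s_i=0$ unless $\alpha_i\in\Lambda$. One has $\Delta\B\subset\B\otimes\U$.

The coefficients are normalized so that $\B$ is a $*$-algebra; see~\cite[Thm.~3.1]{Let} and~\cite[Sect.~3]{DNTY}. When $\theta\alpha_i=-\alpha_i$, the element $B_i$ is then a multiple of a self-adjoint element of the copy of $U_{q_i}(su(2))$ at the node $i$. For Hermitian $X$ one real parameter remains free, and we allow any value of it. The generators depend continuously on $q$ and on this parameter. For its standard value $B_i$ tends to $e_i+\theta e_i$ as $q\to1$, and these limits generate $\fk$ together with $\fm$.

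We write $W^\B$ for the vectors on which $\B$ acts by the counit. By the coideal property, $x\mapsto v\otimes x$ is $\B$-linear whenever $v\in V^\B$. The next lemma is a uniform version of a recursion used by Letzter~\cite[Lemma~3.3]{Let}.

\begin{lemma}\label{le:iwa}
Fix $k\in\N$ and a finite-dimensional $*$-representation $Q$ of $\B$. If $\xi:Q\to V_\lambda$ is $\B$-linear, its component $\xi_k$ of depth $k$ satisfies $\|\xi_k\|\lesssim\|w_\lambda^*\xi\|$, uniformly in $\lambda$. In particular $\xi$ is determined by $w_\lambda^*\xi$.
\end{lemma}
\begin{proof}
For black $i$ we have $E_i\xi_k=\xi_{k-1}E_i$. For white $i$, let $l$ be the height of $-\theta\alpha_i$. Since $K_{\alpha_i+\theta\alpha_i}\in\B$, the part of depth $k-1$ of $B_i\xi=\xi B_i$ reads
$$
E_i\xi_k=\xi_{k-1}B_i-Y_i\,\xi_{k-1-l}\,K_{\alpha_i+\theta\alpha_i}-s_i(K_i-1)\xi_{k-1}\;.
$$
Now apply Lemma~\ref{le:cas} and induction on $k$.
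\end{proof}

\begin{prop}\label{prop:CH}
The space $V_\lambda^\B$ is zero unless $\lambda\in\Lambda^+$. For $\lambda\in\Lambda^+$ it is spanned by a vector $v_\lambda$ with $w_\lambda^*v_\lambda=1$.
\end{prop}
\begin{proof}
When $q$ and the parameter are indeterminates, this is~\cite[Thm.~3.2 and Lemma~3.3]{Let}. The dimension of a kernel cannot drop under specialization, so $V_\lambda^\B\neq0$ for $\lambda\in\Lambda^+$.

Conversely, let $0\neq v\in V_\lambda^\B$. By Lemma~\ref{le:iwa}, $w_\lambda^*v\neq0$ and $v$ is unique up to a scalar. Invariance under the $K_\beta\in\B$ gives $\theta\lambda=-\lambda$. If $\theta\alpha_i=-\alpha_i$, then $B_i$ kills the projection of $v$ onto the $\alpha_i$-string through $w_\lambda$. By~\cite[Sect.~4]{Koo}, $B_i$ has a kernel only in strings of odd dimension. Hence $\lambda\in\Lambda^+$.
\end{proof}

Frobenius reciprocity gives $\Hom_\B(W,W')\simeq(W'\otimes W^*)^\B$. In particular, every $\B$-linear map $W\to W'$ has the form
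\begin{equation}\label{eq:frob}
x\mapsto\psi(v\otimes x)\;,\qquad v\in V^\B\;,\quad \psi:V\otimes W\to W'\ \text{a module map}\;.
\end{equation}

\begin{prop}\label{prop:def}
To each finite-dimensional representation $\tau$ of $K$ one can assign a $\B$-submodule $\tau_q$ of some module, compatibly with direct sums and with the trivial representation, so that
$$
\dim\Hom_\B(\tau_q,\tau'_q\otimes V_\lambda)=\dim\Hom_K(\tau,\tau'\otimes V_\lambda)\;,\qquad
\dim\End_{U_q(\fm)}\tau_q=\dim\End_\fm\tau\;.
$$
\end{prop}
\begin{proof}
Move the free parameter to its standard value, and then $q$ to $1$. Along this path, realize the modules on fixed Hilbert spaces, with fixed weight spaces and continuously varying generators. By Proposition~\ref{prop:CH} and Frobenius reciprocity, $\Hom_\B(W,W')$ has constant dimension, including at the end point, where it is $\Hom_K(W,W')$. It is the kernel of a continuously varying linear map, so it varies continuously. The same holds for $\End_{U_q(\fm)}W$.

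Write an irreducible $\tau$ as the range of a projection in $\End_KW$. Extend this projection continuously along the path inside $\End_\B W$, and let $\tau_q$ be its range. The dimensions in the statement are ranks of continuously varying projections, and so are constant.
\end{proof}

\section{The modules of spinors}\label{sec:S}

Fix a finite-dimensional representation $\Sp$ of $K$. For a module $W$ put
$$
M(W)=\Hom_\B(\Sp_q,W)\;,\qquad M_\lambda=M(V_\lambda)\;,
$$
with the Hilbert--Schmidt norm. By Proposition~\ref{prop:def} these spaces have their classical dimensions, and $\dim M_\lambda\leq\dim\Sp$ by Lemma~\ref{le:iwa}.

\subsection{Concentration of intertwiners}

For $\mu\in\Lambda^+$ define $u^\mu:M_\lambda\to M_{\lambda+\mu}$ by $u^\mu\xi=\iota_{\mu,\lambda}^*(v_\mu\otimes\xi)$. Take tops relative to $\mu$, and identify $Z_{\lambda+\mu}$ with $Z_\lambda$ as $\LL'_\mu$-modules by matching highest weight vectors. For $x$ in this space, $\iota_{\mu,\lambda}x=w_\mu\otimes x$ and $\iota_{\lambda,\mu}x=x\otimes w_\mu$. Hence
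\begin{equation}\label{eq:u}
Pu^\mu\xi=P\xi\;,\qquad w_{\lambda+\mu}^*u^\mu\xi=w_\lambda^*\xi\;.
\end{equation}
In particular $u^\mu$ is injective.

\begin{prop}\label{prop:conc}
The following hold uniformly in $\lambda$.
\begin{enumerate}
\item[(i)] For fixed $0\neq\mu\in\Lambda^+$, one has $\|(u^\mu)^*u^\mu-1\|\lesssim q^{n_\mu(\lambda)}$ on $M_\lambda$.
\item[(ii)] $\|\xi\|\asymp\|w_\lambda^*\xi\|$ for $\xi\in M_\lambda$.
\end{enumerate}
Consequently $\|\xi\|\asymp\|P\xi\|$ for $\xi\in M(W)$, uniformly in $W$ and for any choice of top.
\end{prop}
\begin{proof}
(i) The adjoint is $(u^\mu)^*\eta=(v_\mu^*\otimes1)\iota_{\mu,\lambda}\eta$. Thus $w_\lambda^*(u^\mu)^*\eta=x^*\eta$, where $x=\iota_{\mu,\lambda}^*(v_\mu\otimes w_\lambda)$. By Lemma~\ref{le:top}(ii), $x-w_{\lambda+\mu}$ has bounded depth and norm $O(q^{n_\mu(\lambda)})$. Lemma~\ref{le:iwa} and \eqref{eq:u} then give
$$
w_\lambda^*(u^\mu)^*u^\mu\xi=w_\lambda^*\xi+O(q^{n_\mu(\lambda)})\,\|w_\lambda^*\xi\|\;.
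$$
Apply this to the eigenvectors of $(u^\mu)^*u^\mu$.

(ii) If $M_\lambda\neq0$, each $K_\beta\in U_q(\fm)$ has the eigenvalue $q^{(\beta,\lambda)}$ on $\Sp_q$. So $\lambda+\theta\lambda$ takes finitely many values, and these $\lambda$ lie in finitely many cosets of $\Lambda$. Order each coset by $\Lambda^+$. By Dickson's lemma, the dominant weights with a given non-zero value of $\dim M_\lambda$ have finitely many minimal elements $\lambda^0$. Therefore every $\xi\in M_\lambda$ can be written
$$
\xi=(u^{\mu_1})^{n_1}\cdots(u^{\mu_r})^{n_r}\xi^0\;,\qquad\xi^0\in M_{\lambda^0}\;,
$$
where $\mu_1,\ldots,\mu_r$ generate $\Lambda^+$ and $\lambda^0$ runs over a finite set. By (i), $\|(u^\mu)^n\|^2\leq\prod_{l\geq0}(1+Cq^l)$ for a constant $C$. Hence $\|\xi\|\lesssim\|\xi^0\|\lesssim\|w^*_{\lambda^0}\xi^0\|=\|w_\lambda^*\xi\|$.

The last assertion follows by splitting $W$ into irreducibles.
\end{proof}

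\subsection{The representation of $\A(X_q)$}

The algebra $\A(G_q)$ is spanned by the matrix coefficients $c_{x,y}(h)=x^*hy$. Those with $y\in W^\B$ span the $*$-subalgebra $\A=\A(X_q)$. For $X=S^2$ one obtains the non-standard Podle\'s spheres, and for $X=\C P^m$ the family of~\cite{DN}.

For $x\in W$ and $\xi\in M(W)$ define $c_{x,\xi}\in\A(G_q)\otimes\Sp_q^*$ by $c_{x,\xi}(h)=x^*h\xi$. For a module map $\phi$ and for $v\in V^\B$,
$$
c_{x,\phi\xi}=c_{\phi^*x,\xi}\;,\qquad c_{z,v}\,c_{x,\xi}=c_{z\otimes x,\,v\otimes\xi}\;.
$$
Let $\HH$ be the completion of the span of the $c_{x,\xi}$ for the Haar state. Left multiplication is a bounded $*$-representation of $\A$ on $\HH$, equivariant for left translations. The isotypic components are $\HH_\lambda\simeq\overline V_{\!\lambda}\otimes M_\lambda$, and the symmetry acts on the first factor. The orthogonality relations~\cite[Sect.~11.2]{KS} read
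\begin{equation}\label{eq:schur}
\|c_{x,\xi}\|^2=\inner{x,K_{-2\rho}x}\,\|\xi\|^2/\dim_qV_\lambda\;,\qquad x\in V_\lambda\,,\ \xi\in M_\lambda\;.
\end{equation}
An equivariant linear operator is the same as a family of operators on the spaces $M_\lambda$.

A linear map $t:M_\lambda\to M(V\otimes V_\lambda\otimes V')$ defines operators
$$
t_{z,z'}:\HH_\lambda\to\HH\;,\qquad c_{x,\xi}\mapsto c_{z\otimes x\otimes z',\,t\xi}\;,\qquad z\in V,\ z'\in V'\;.
$$
We call $t$ their \emph{reduced map}.

\begin{lemma}\label{le:norm}
Let $z,z'$ run over orthonormal bases of fixed modules $V,V'$. Then $\max\|t_{z,z'}\|\asymp\|t\|$, uniformly in $\lambda$.
\end{lemma}
\begin{proof}
Every irreducible summand of $V\otimes V_\lambda\otimes V'$ has quantum dimension at least $\dim_qV_\lambda/(\dim_qV\dim_qV')$. Splitting into summands, \eqref{eq:schur} and the Cauchy--Schwarz inequality give $\|t_{z,z'}c_{x,\xi}\|\lesssim\|t\|\,\|c_{x,\xi}\|$. Since $\dim M_\lambda$ is bounded, $\|t_{z,z'}\|\lesssim\|t\|$.

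Conversely, the matrix of coefficients of any module $W$ is unitary. So $\sum_x\|c_{x,\eta}\|^2=\|\eta\|^2$ for $\eta\in M(W)$, the sum being over an orthonormal basis. Hence
$$
\|t\xi\|^2=\sum\nolimits_{z,x,z'}\|t_{z,z'}c_{x,\xi}\|^2\leq\sum\nolimits_{z,z'}\|t_{z,z'}\|^2\,\|\xi\|^2\;.\qedhere
$$
\end{proof}

\subsection{Equivariant antiunitary operators}\label{sec:anti}

The involution of $\A(G_q)$ is an equivariant antilinear operator. Its antiunitary part is $c_{x,y}\mapsto c_{x^\natural,\bar y}$, where $x^\natural=\overline{K_{-2\rho}x}$. By Schur's lemma, every equivariant antilinear operator acts on the label $x$ as the involution does. The equivariant antiunitaries on $\HH$ are therefore exactly the operators
\begin{equation}\label{eq:J}
Jc_{x,\xi}=c_{x^\natural,\,J_\lambda\xi}\;,\qquad J_\lambda:M_\lambda\to M_{\lambda^*}\ \text{antiunitary}\;.
\end{equation}
On $M_\lambda$ the square $J^2$ is $\varepsilon_\lambda J_{\lambda^*}J_\lambda$.

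Extend the $J_\lambda$ to antiunitaries $J:M(W)\to M(\overline W)$ by $J(\phi\xi)=\bar\phi J\xi$ for module maps $\phi$. Then \eqref{eq:J} holds for every $W$. Since $(z\otimes x)^\natural=x^\natural\otimes z^\natural$, for $\nu\in\Lambda^+$ we get
\begin{equation}\label{eq:r}
Jc_{z,v_{\nu^*}}J^{-1}\,c_{x,\xi}=c_{x\otimes z^\natural,\,r^\nu\xi}\;,\qquad
r^\nu\xi:=J(v_{\nu^*}\otimes J^{-1}\xi)\in M(W\otimes V_\nu)\;.
\end{equation}
The maps $r^\nu$ have norm $\|v_{\nu^*}\|$, and $r^\nu(\phi\xi)=(\phi\otimes1)r^\nu\xi$. The commutators of the $c_{z',v}$ with the operators \eqref{eq:r} have the reduced map
\begin{equation}\label{eq:comm}
\xi\mapsto v\otimes r^\nu\xi-r^\nu(v\otimes\xi)\;.
\end{equation}
Finally, by \eqref{eq:conj}, the highest component of $r^\nu$ is
\begin{equation}\label{eq:ucheck}
\check u^\nu:=\iota_{\lambda,\nu}^*r^\nu=Ju^{\nu^*}J^{-1}:M_\lambda\to M_{\lambda+\nu}\;.
\end{equation}

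\section{The Dirac operator in rank one}\label{sec:D}

In this section and the next, $X$ is spin, of rank one and of dimension $d$, and $\Sp$ is the spin representation of $K$. For even $d$, the splitting $\Sp=\Sp^+\oplus\Sp^-$ gives a grading $\gamma$ which commutes with $\A$. We have $\Lambda^+=\N\omega$ with $\omega^*=\omega$. Tops are taken relative to $\omega$, and we write $u=u^\omega$.

The weights with $M_\lambda\neq0$ form finitely many \emph{strings} $\lambda^0+n\omega$, $n\in\N$. Along each string $\dim M_\lambda$ is eventually constant. From there on $u$ is invertible, and by Proposition~\ref{prop:conc} its unitary part $U$ satisfies
\begin{equation}\label{eq:U}
u=U+O(q^n)\;.
\end{equation}

Call an operator \emph{banded} if it is a finite sum of components $T_\nu$, with $T_\nu\HH_\lambda\subset\HH_{\lambda+\nu}$ for all $\lambda$. Elements of $\A$ are banded. A banded operator is \emph{negligible} if its norm on $\HH_\lambda$ is $O(n^{-p})$ for every $p$. We write $\equiv$ for equality modulo negligible operators.

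\subsection{Reduction to the highest components}

Since $u$ is injective for the trivial representation too, the elements $a=c_{z,v_\omega}$ generate $\A$. We call them the generators. They form a $*$-closed space, and their components $a_\omega$ have the reduced map $\iota_{\omega,\lambda}u$. Let $\TT$ be the unital $*$-algebra generated by these $a_\omega$.

\begin{lemma}\label{le:T}
Modulo negligible operators, every component of every element of $\A$ lies in $\TT$.
\end{lemma}
\begin{proof}
It suffices to treat a generator $a$. Each weight component $v^{(\nu)}$ of $v_\omega$ is fixed by $U_q(\fm)$. If it is non-zero, it spans a one-dimensional $\LL_\omega$-module, and $\nu\in\R\omega$. This forces $\nu\in\{0,\pm\omega\}$, because $\omega$ is an indivisible weight unless $X=S^2$, where the claim is clear.

The reduced map $t_\nu$ of $a_\nu$ sends $\xi\in M_\lambda$ to the part of type $\lambda+\nu$ of $v_\omega\otimes\xi$. Apply Lemma~\ref{le:top}(i) and project onto the $\LL_\omega$-type $Z_{\lambda+\nu}$. This gives
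\begin{equation}\label{eq:t}
Pt_\nu\xi=v^{(\nu)}\otimes P\xi+O(q^n)\|\xi\|\;.
\end{equation}
By Proposition~\ref{prop:conc} and Lemma~\ref{le:norm}, $a_\nu$ is negligible whenever $v^{(\nu)}=0$. Next, $a_{-\omega}=((a^*)_\omega)^*\in\TT$. By \eqref{eq:U} these operators are not all negligible, so $v^{(-\omega)}\neq0$.

It remains to treat $a_0$. The vector $x_N=(v^{(-\omega)})^{\otimes N}\otimes w_\omega^{\otimes N}$ is the product of a lowest and a highest weight vector of $V_{N\omega}$. By~\cite[Sect.~23.3]{Lus}, the module it generates is presented by the conditions that $x_N$ has weight zero and
$$
E_i^{k_i+1}x_N=F_i^{k_i+1}x_N=0\;,\qquad k_i=N(\omega,\alpha_i^\vee)\;.
$$
The vector $v^{(0)}$ satisfies these for black $i$, and for white $i$ if $N$ is large. So there is a module map $\phi:V_\omega^{\otimes2N}\to V_\omega$ with $\phi x_N=v^{(0)}$.

Extend the $t_\nu$ to all modules, summand by summand. Iterating \eqref{eq:t}, we find that $t_0\xi$ and $(\phi\otimes1)t_{-\omega}^Nt_\omega^N\xi$ have the same image under $P$, up to $O(q^n)\|\xi\|$. By Proposition~\ref{prop:conc} the two maps differ by $O(q^n)$. The second is the reduced map of linear combinations of products of components of degree $\pm\omega$. Lemma~\ref{le:norm} concludes the proof.
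\end{proof}

\subsection{The spectral triple}

At $q=1$ the Dirac operator acts on $\Hom_K(\Sp,V_\lambda)$ as $f(\lambda)$ times a self-adjoint unitary. By Parthasarathy's formula~\cite{Par},
\begin{equation}\label{eq:f}
f(\lambda)^2=|\lambda+\rho|^2-|\rho_\fk|^2>0\;.
\end{equation}
The signature of this unitary is eventually constant along each string. For even $d$ it is zero. For odd $d$ the space is a sphere, and each string carries a single sign~\cite{CH}. The classical real structure has the form \eqref{eq:J}.

On each string choose a base point from which on both $\dim M_\lambda$ and this signature are constant. Do so compatibly with $\lambda\mapsto\lambda^*$. For the finitely many $\lambda$ up to and including the base points, identify $M_\lambda$ with $\Hom_K(\Sp,V_\lambda)$ by any unitary that respects the grading. Let $F_\lambda$ and $J_\lambda$ be the sign of the classical Dirac operator and the classical real structure, transported by these unitaries. Beyond the base points put
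\begin{equation}\label{eq:FJ}
F_{\lambda+\omega}=UF_\lambda U^*\;,\qquad J_{\lambda+\omega}=UJ_\lambda U^*\;.
\end{equation}
Let $F$ and $D$ be the equivariant operators given by $F_\lambda$ and $f(\lambda)F_\lambda$.

Let $\tau$ be a representation of $K$, and write $\tau_q=pW$ for a projection $p$. Let $\pi$ be the unitary matrix of coefficients of $W$. The projection $e_\tau=\pi p\pi^*$ has entries in $\A$, because they are coefficients of the $\B$-fixed vector $p\in W\otimes W^*$. At $q=1$ it describes the bundle $G\times_K\tau$.

\begin{thm}\label{thm:D}
The datum $(\A(X_q),\HH,D)$ is an equivariant regular isospectral spectral triple, of metric dimension $d$, and $[F,b]\in\OP^{-\infty}$ for all $b\in\A(X_q)$. For even $d$ the triple is even, and its pairing with $e_\tau$ equals the index of the classical Dirac operator twisted by $G\times_K\tau$.
\end{thm}
\begin{proof}
Equivariance and isospectrality hold by construction, and isospectrality gives the metric dimension. For even $d$ the operator $D$ is odd, since $U$ commutes with $\gamma$.

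The derivation $\delta$ multiplies a component $T_\nu$ by the bounded function $f(\lambda+\nu)-f(\lambda)$. So a banded operator lies in $\OP^{-p}$ exactly when its norm on $\HH_\lambda$ is $O(n^{-p})$. In particular $\A\subset\OP^0$, and negligible operators are smoothing.

By \eqref{eq:U} and \eqref{eq:FJ}, $Fu-uF=O(q^n)$, so $[F,a_\omega]\equiv0$ for the generators. Since $F=F^*$, Lemma~\ref{le:T} gives $[F,b]\equiv0$ for all $b\in\A$. Thus
\begin{equation}\label{eq:Db}
[D,b]=F\delta(b)+[F,b]\,|D|\equiv F\delta(b)\in\OP^0\;,
\end{equation}
and we have a regular spectral triple.

For the pairing, give $W\otimes\HH$ the tensor product symmetry, which commutes with $1\otimes F$. Its isotypic component of type $\lambda$ is spanned by the vectors $\sum_zz\otimes c_{z\otimes x,\eta}$, where $x\in V_\lambda$, $\eta\in M(W\otimes V_\lambda)$, and $z$ runs over an orthonormal basis of $W$. On these vectors $e_\tau$ acts by $\eta\mapsto(p\otimes1)\eta$. The Fredholm operator $e_\tau(1\otimes F)e_\tau$ between the two chiralities therefore has index
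$$
\sum\nolimits_\lambda\dim V_\lambda\,\big\{\dim\Hom_\B(\Sp_q^+,\tau_q\otimes V_\lambda)-\dim\Hom_\B(\Sp_q^-,\tau_q\otimes V_\lambda)\big\}\;.
$$
By Proposition~\ref{prop:def}, each term has its classical value.
\end{proof}

\noindent{\bf Remark:} For $X=S^4$ the algebra is that of the orthogonal quantum sphere. By the uniqueness proved in~\cite[Sect.~6]{DDL}, the two halves of $\HH$ are the chiral representations found there. Taking for $\tau$ a half-spin representation gives the instanton of charge $\pm1$.

\section{The real structure in rank one}\label{sec:J}

\subsection{The eigenvalues along a string}

The restriction $\sigma$ of $\lambda$ to the Cartan subalgebra of $\fm$ is constant along a string, and $\rho$ restricts to $\rho_\fm$. Hence, with constants $n_0,\kappa\in\R$ depending on the string, \eqref{eq:f} becomes
\begin{equation}\label{eq:kappa}
f(\lambda^0+n\omega)^2=|\omega|^2\big((n+n_0)^2-\kappa\big)\;,\qquad|\omega|^2\kappa=|\rho_\fk|^2-|\sigma+\rho_\fm|^2\;.
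\end{equation}

\begin{lemma}\label{le:kappa}
If $X$ is a sphere, $\kappa=0$ on every string. Otherwise $\kappa>0$ on some string.
\end{lemma}
\begin{proof}
On a sphere $f$ is an affine function of $n$~\cite{CH}.

In the other cases, let $\fn$ be the orthogonal complement of $\fm$ in $\fk$, so that $\fp\simeq\fa\oplus\fn$ under $\fm$. Take an orthonormal basis of the compact form of $\fk$ adapted to $\fm\oplus\fn$. Let $\Sigma_j$ be the sum of the squared structure constants over the ordered triples with exactly $j$ entries in $\fn$. Then $\Sigma_1=0$. The Freudenthal--de Vries formula (see~\cite{Kos}) gives
$$
24|\rho_\fk|^2=\Sigma_0+\Sigma_2+\Sigma_3\;,\qquad24|\rho_\fm|^2=\Sigma_0\;.
$$
For $x\in so(\fp)$, the normalized trace of $x^2$ on spinors is $\frac18\mathrm{Tr}_\fp\,x^2$. So the Casimir of $\fm$ has normalized trace $\Sigma_2/24$ on $\Sp$. Its eigenvalue on the type $\sigma$ is $|\sigma+\rho_\fm|^2-|\rho_\fm|^2$. The mean of $|\rho_\fk|^2-|\sigma+\rho_\fm|^2$ over $\Sp$ is thus $\Sigma_3/24$.

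Since $X$ is not a sphere, it has restricted roots $\alpha$ and $2\alpha$. Take non-zero real root vectors $x\in\fg_\alpha$ and $z\in\fg_{2\alpha}$ of the non-compact dual. The vector $x$ has positive weight for the copy of $sl(2)$ generated by $z$ and $\theta z$, so $[\theta z,x]\neq0$. Thus the bracket of $z+\theta z\in\fn$ and $x+\theta x\in\fn$ is a non-zero element of $\fn$, and $\Sigma_3>0$.

Hence some $\fm$-type $\sigma$ in $\Sp$ has $|\sigma+\rho_\fm|<|\rho_\fk|$. By the generalized Cartan--Helgason theorem~\cite{Cam}, every $\fm$-type in $\Sp$ is the restriction of some $\lambda$ with $\Hom_K(\Sp,V_\lambda)\neq0$. It therefore belongs to a string.
\end{proof}

Up to a constant, $\Sigma_3$ is the squared norm of the cubic term in Kostant's Dirac operator~\cite{Kos} for the pair $(\fk,\fm)$.

\subsection{Commutant property and first order condition}

Let $J$ be the equivariant antiunitary defined by \eqref{eq:FJ}. The first step of the next proof is the asymptotic commutation of left and right creation operators. A similar phenomenon is used in~\cite{HN}.

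\begin{thm}\label{thm:J}
The operator $J$ is a real structure of dimension $d$. For all $b,b'\in\A(X_q)$,
$$
[b,Jb'J^{-1}]\in\OP^{-\infty}\;,\qquad[[D,b],Jb'J^{-1}]\in\OP^{-3}\;.
$$
If $X$ is a sphere, the second commutator also lies in $\OP^{-\infty}$.
\end{thm}
\begin{proof}
Up to the base points, the relations between $J$, $F$ and $\gamma$ are the classical ones, because $\varepsilon_\lambda$ does not depend on $q$. Classically $V_\omega$ is a space of functions on $X$ closed under complex conjugation, so $\varepsilon_\omega=1$. Also $f(\lambda^*)=f(\lambda)$. The relations therefore propagate along the strings by \eqref{eq:FJ}.

Define $r^+:M(W)\to M(W\otimes V_\omega)$ by $r^+=\iota_{\lambda,\omega}u$ on each irreducible summand of $W$. By \eqref{eq:u},
$$
Pr^+\xi=P\xi\otimes w_\omega\;.
$$
Let $v\in V^\B$, and let $\xi\in M_\lambda$ have norm one. Using Lemma~\ref{le:top}(i) twice,
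\begin{align*}
P(v\otimes r^+\xi)&=v\otimes Pr^+\xi+O(q^n)=v\otimes P\xi\otimes w_\omega+O(q^n)\;,\\
Pr^+(v\otimes\xi)&=P(v\otimes\xi)\otimes w_\omega=v\otimes P\xi\otimes w_\omega+O(q^n)\;.
\end{align*}
By Proposition~\ref{prop:conc}, $v\otimes r^+\xi-r^+(v\otimes\xi)=O(q^n)$.

For a generator $a$, the operator $Ja_\omega J^{-1}$ has the reduced map $\iota_{\lambda,\omega}\check u^\omega$. By \eqref{eq:ucheck}, \eqref{eq:U} and \eqref{eq:FJ} this equals $r^++O(q^n)$. Lemma~\ref{le:norm} now gives $[b,Ja_\omega J^{-1}]\equiv0$ for every $b\in\A$. Taking components, $[b_\nu,Ja_\omega J^{-1}]\equiv0$. The set of all $b_\nu$ is $*$-closed, so it commutes with $J\TT J^{-1}$ modulo negligible operators. By Lemma~\ref{le:T},
\begin{equation}\label{eq:zero}
[b_\nu,Jb'_{\nu'}J^{-1}]\equiv0\qquad\text{for all}\ \nu,\nu'\;.
\end{equation}
This proves the commutant property.

Put $c=Jb'J^{-1}$. Since $JF=\pm FJ$, we have $[F,c]\equiv0$. By Lemma~\ref{le:T}, components of $b$ and $c$ of degree outside $\Z\omega$ are negligible. From \eqref{eq:Db} and \eqref{eq:zero},
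$$
[[D,b],c]\equiv F\sum\nolimits_{k,l}b_{k\omega}\,c_{l\omega}\,g_{kl}\;,
$$
where the sum is finite and, for large $n$, $g_{kl}$ acts on $\HH_\lambda$ as
$$
f(\lambda+k\omega+l\omega)-f(\lambda+k\omega)-f(\lambda+l\omega)+f(\lambda)\;.
$$
The second derivative of $(t^2-\kappa)^{1/2}$ is $-\kappa(t^2-\kappa)^{-3/2}$. By \eqref{eq:kappa}, $g_{kl}$ is $O(n^{-3})$, and it vanishes when $\kappa=0$. Lemma~\ref{le:kappa} completes the proof.
\end{proof}

\subsection{Optimality of the order $-3$}

\begin{thm}\label{thm:opt}
Suppose that $X$ is not a sphere. Let $(\A(X_q),\HH,D)$ be any equivariant isospectral spectral triple, and let $J$ be any equivariant antiunitary. If $p>3$, the commutant property and the first order condition cannot both hold modulo $\OP^{-p}$.
\end{thm}
\begin{proof}
Suppose they do. Take a string with $\kappa>0$ and, for large $n$, identify its multiplicity spaces by means of $U$. After dividing by $|\omega|$, the operator $D$ is a sequence of Hermitian matrices $D_n$ of fixed size. For the normalized Hilbert--Schmidt inner product,
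$$
\|D_n\|^2=(n+n_0)^2-\kappa\;.
$$
By \eqref{eq:U} and \eqref{eq:ucheck}, $u=1+O(q^n)$ and $\check u^\omega=z_n+O(q^n)$ with $z_n$ unitary. Put $\Delta_n=D_{n+1}-D_n$, so that $Du-uD=\Delta_n+O(nq^n)$. Since the commutators $[D,a]$ are bounded, Lemma~\ref{le:norm} shows that $\Delta_n$ is bounded.

Now take the components of degree $2\omega$ of the two conditions, for pairs of generators. Only components of degree $\omega$ contribute to them. By coassociativity of $\iota$ and Lemma~\ref{le:norm},
\begin{equation}\label{eq:rec}
z_{n+1}=z_n+O(n^{-p})\;,\qquad\Delta_{n+1}=z_n\Delta_nz_n^*+O(n^{-p})\;.
\end{equation}
Hence $z_n=z+O(n^{1-p})$ for a unitary $z$. It follows that $\Delta_n=z^n\Delta z^{-n}+O(n^{2-p})$ for a Hermitian matrix $\Delta$.

Let $A$ be the orthogonal projection of $\Delta$ onto the commutant of $z$. The partial sums of $z^n(\Delta-A)z^{-n}$ are bounded, and $n^{2-p}$ is summable. Therefore
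$$
D_n=nA+C_n\qquad\text{with}\ C_n\ \text{bounded}\;,
$$
and in particular $\|A\|=1$.

We need the component of $D_n$ along $A$ more precisely. Put $e_n=z_n^*Az_n-A$. Then $e_n=O(n^{1-p})$ and $e_{n+1}-e_n=O(n^{-p})$. Since $\|A+e_n\|=\|A\|$, we also have $\inner{e_n,A}=-\frac12\|e_n\|^2=O(n^{-p})$. By \eqref{eq:rec},
$$
\inner{A,\Delta_{n+1}}-\inner{A,\Delta_n}=\inner{e_n,\Delta_n}+O(n^{-p})=\inner{e_n,C_{n+1}-C_n}+O(n^{-p})\;.
$$
Summation by parts shows that $\inner{A,\Delta_n}$ converges, with error $O(n^{1-p})$. The limit is $1$, because $C_n$ is bounded. So there is a constant $n_1$ with
$$
\inner{A,D_n}=n+n_1+O(n^{2-p})\;.
$$
The part of $D_n$ orthogonal to $A$ is bounded. Its squared norm is
$$
\|D_n\|^2-\inner{A,D_n}^2=2(n_0-n_1)n+n_0^2-n_1^2-\kappa+O(n^{3-p})\;.
$$
Boundedness forces $n_1=n_0$. The squared norm then tends to $-\kappa<0$, which is absurd.
\end{proof}

\section{The commutant property in higher rank}\label{sec:high}

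We now let $\Sp$ be any non-zero $K$-equivariant module over the Clifford algebra of $\fp$. This includes spinors when $X$ is spin, as well as twisted spinors and differential forms.

\begin{thm}\label{thm:high}
If $\mathrm{rank}\,X\geq2$, no equivariant antiunitary on $\HH$ has the commutant property modulo compact operators.
\end{thm}

Suppose that $J$ is such an operator. We first pass to a limit in which left and right multiplications commute exactly. We then deduce that $B_i$ vanishes on $\Sp_q$ for every white node $i$ with $\alpha_i\notin\Lambda$, and show that this is impossible. We begin with a lemma that does not involve $J$.

\begin{lemma}\label{le:inj}
Take tops relative to a weight $\mu_0\in\Lambda^+$ such that $I_{\mu_0}$ is the set of black nodes. There are a module $W$ and $\xi\in M(W)$ with $P\xi$ injective. In particular, $\Sp_q^*$ is spanned by the functionals $w_\lambda^*\xi h$, with $\lambda$ dominant, $\xi\in M_\lambda$ and $h\in\LL'_{\mu_0}$.
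\end{lemma}
\begin{proof}
Let $\Sp_q\subset V$, and put $\lambda=n\mu_0$ and $W=V_\lambda\otimes V$. As $W\simeq V\otimes V_\lambda$, Lemma~\ref{le:top}(i) gives $\dim W\tp=\dim V$ for large $n$. The injective map $P\otimes1:W\tp\to w_\lambda\otimes V$ is then bijective.

Put $\xi s=v_\lambda\otimes s$. Given $0\neq s\in\Sp_q$, let $s'$ be a non-zero weight component of $s$ of maximal weight. Let $x\in W\tp$ be the weight vector with $(P\otimes1)x=w_\lambda\otimes s'$. In the other terms of $x$, the second factor has weight higher than that of $s'$. Hence $\inner{x,\xi s}=\|s'\|^2\neq0$.

The last claim follows because $W\tp$ is generated by highest weight vectors under $\LL'_{\mu_0}\subset\B$.
\end{proof}

\subsection{The limit along a wall}

Fix a white node $i$ with $\alpha_i\notin\Lambda$. Since the rank is at least two, there are non-zero $\mu,\nu\in\Lambda^+$ with
$$
(\mu,\alpha_i)=0\;,\qquad m:=(\nu,\alpha_i)>0\;.
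$$
From now on tops are relative to $\mu$, and $r=r^\nu$. The $*$-algebra $\B'=\B\cap\LL'_\mu$ satisfies $\Delta\B'\subset\B'\otimes\LL'_\mu$. It contains $\LL'_{\mu_0}$. It also contains $B_i$, because $\theta\alpha_i$ is orthogonal to $\mu$.

Let $Z$ be a finite-dimensional $*$-representation of $\LL_\mu$ with integral weights. Shifting its weights by $n\mu$ does not change the action of $\LL'_\mu$. For large $n$ the shifted representation is the top of a module $W_n$. By \eqref{eq:u}, the subspaces $PM(W_n)\subset\Hom_{\B'}(\Sp_q,Z)$ increase with $n$. We call $N(Z)$ their eventual value. By Proposition~\ref{prop:conc}, each $\zeta\in N(Z)$ has unique lifts $\xi_n\in M(W_n)$, and $\|\xi_n\|\asymp\|\zeta\|$. Define
$$
r_n:N(Z)\to N(Z\otimes Z_\nu)\;,\qquad r_n\zeta=(P\otimes P)\,r\xi_n\;.
$$
The range is as stated because $W_n\tp\otimes Z_\nu$ is a summand of $(W_n\otimes V_\nu)\tp$, and maps between tops extend to module maps. For the same reason,
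\begin{equation}\label{eq:iter}
r_n^k\zeta=(P\otimes P^{\otimes k})\,r^k\xi_n\;.
\end{equation}
The $r_n$ are uniformly bounded maps between fixed finite-dimensional spaces. Let $r_\infty$ be their limit along a fixed free ultrafilter. If $\phi:Z\to Z'$ is $\LL_\mu$-linear, then
\begin{equation}\label{eq:nat}
\phi N(Z)\subset N(Z')\;,\qquad r_\infty(\phi\zeta)=(\phi\otimes1)r_\infty\zeta\;.
\end{equation}

\begin{lemma}\label{le:exact}
For $v\in V^\B$ and $\zeta\in N(Z)$, one has $v\otimes\zeta\in N(V\otimes Z)$ and $r_\infty(v\otimes\zeta)=v\otimes r_\infty\zeta$.
\end{lemma}
\begin{proof}
Let $W_n'$ be the module with top $V\otimes W_n\tp$. Extend $1\otimes P:(V\otimes W_n)\tp\to V\otimes W_n\tp$ to a module map $\pi_n:V\otimes W_n\to W'_n$. By Lemma~\ref{le:top}(i), $P\pi_n=1\otimes P+O(q^n)$. So the elements $\zeta_n=P\pi_n(v\otimes\xi_n)$ of $N(V\otimes Z)$ converge to $v\otimes\zeta$. This proves the first claim.

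The norm of a compact operator on $\HH_\lambda$ tends to zero as $\lambda\to\infty$. By \eqref{eq:comm} and Lemma~\ref{le:norm}, $r(v\otimes\xi_n)-v\otimes r\xi_n\to0$. Therefore
$$
r_n\zeta_n=(P\pi_n\otimes P)\,r(v\otimes\xi_n)=v\otimes r_n\zeta+o(1)\;,
$$
and we pass to the limit.
\end{proof}

\begin{lemma}\label{le:y}
There is a $\B'$-linear map $y:\Sp_q\to\Sp_q\otimes Z_\nu$ such that $r_\infty\zeta=(\zeta\otimes1)y$ for all $Z$ and all $\zeta\in N(Z)$.
\end{lemma}
\begin{proof}
The top relative to $\mu$ contains the top relative to $\mu_0$. So Lemma~\ref{le:inj} gives an injective $\zeta_0\in N(Z^0)$ for some $Z^0$. Let $\zeta\in N(Z)$, and let $\xi,\xi^0$ be the lifts of $\zeta,\zeta_0$ for one large $n$. The map $\xi(\xi^0)^*$ is $\B$-linear, so it has the form \eqref{eq:frob}. Compressing it to the tops, we get $\zeta\zeta_0^*=\phi(v\otimes\cdot\,)$ with $\phi$ an $\LL_\mu$-linear map. By \eqref{eq:nat} and Lemma~\ref{le:exact}, for every $\zeta_1\in N(Z^0)$,
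$$
\zeta\zeta_0^*\zeta_1\in N(Z)\;,\qquad r_\infty(\zeta\zeta_0^*\zeta_1)=(\zeta\zeta_0^*\otimes1)\,r_\infty\zeta_1\;.
$$
In particular $N(Z^0)$ is stable under $\zeta_0\zeta_0^*$. Since $(\zeta_0^*\zeta_0)^{-1}$ is a polynomial in $\zeta_0^*\zeta_0$, we may take $\zeta_1=\zeta_0(\zeta_0^*\zeta_0)^{-1}$. Then $\zeta_0^*\zeta_1=1$, and $y=(\zeta_0^*\otimes1)r_\infty\zeta_1$ has the required properties.
\end{proof}

Let $w'\in Z_\nu$ be a unit vector of weight $\nu-\alpha_i$. Define two operators on $\Sp_q$ by
$$
y_0=(1\otimes w_\nu^*)\,y\;,\qquad y_1=(1\otimes w'^*)\,y\;.
$$
The unitarity of $J$ enters through the next lemma.

\begin{lemma}\label{le:unit}
All eigenvalues of $y_0$ have modulus one.
\end{lemma}
\begin{proof}
For dominant $\lambda$ put $\Phi_\lambda=w_\lambda^*N(Z_\lambda)\subset\Sp_q^*$. By \eqref{eq:u}, $w_\lambda^*M_\lambda\subset\Phi_\lambda\subset\Phi_{\lambda+\nu}$. Let $\varphi=w_\lambda^*\zeta\in\Phi_\lambda$. By Lemma~\ref{le:y}, \eqref{eq:iter} and \eqref{eq:ucheck},
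$$
\varphi\,y_0^k=\lim\nolimits_n\,w^*_{\lambda+n\mu+k\nu}(\check u^\nu)^k\xi_n\in\Phi_{\lambda+k\nu}\;.
$$
By \eqref{eq:u} and Proposition~\ref{prop:conc}(ii), the powers of $u^{\nu^*}$ are bounded above and below, uniformly in the exponent and in the weight. The same holds for $\check u^\nu=Ju^{\nu^*}J^{-1}$. Using Proposition~\ref{prop:conc}(ii) again, we get $\|\varphi y_0^k\|\asymp\|\varphi\|$ uniformly in $k$.

For large $l$ the space $\Phi_{\lambda+l\nu}$ does not depend on $l$. It is then invariant under $y_0$, and the estimate shows that the eigenvalues of $y_0$ on it have modulus one. The operator $y_0$ commutes with $\LL'_{\mu_0}$, which acts trivially on $w_\nu$. By Lemma~\ref{le:inj}, the translates of these spaces under $\LL'_{\mu_0}$ span $\Sp_q^*$.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:van}
The element $B_i$ acts as zero on $\Sp_q$.
\end{prop}
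\begin{proof}
The vector
$$
x=q^m\,w_\nu\otimes w'-w'\otimes w_\nu\in Z_\nu\otimes Z_\nu
$$
is a highest weight vector of $V_\nu\otimes V_\nu$. Its weight $2\nu-\alpha_i$ is not in $\Lambda$. By Proposition~\ref{prop:CH}, the $\B$-fixed vector $v_{\nu^*}\otimes v_{\nu^*}$ has no component in the conjugate of the submodule generated by $x$. Since $r^2\xi=J(v_{\nu^*}\otimes v_{\nu^*}\otimes J^{-1}\xi)$, it follows that $(1\otimes x^*)r^2=0$.

Apply \eqref{eq:iter} and Lemma~\ref{le:y} to the injective map $\zeta_0$. We obtain $(1\otimes x^*)(y\otimes1)y=0$, that is
$$
q^m\,y_0y_1=y_1y_0\;.
$$
By Lemma~\ref{le:unit}, conjugation by $y_0$ has only eigenvalues of modulus one. Hence $y_1=0$.

Since $s_i=0$, \eqref{eq:B} shows that $\Delta B_i$ is the sum of $B_i\otimes K_i+1\otimes E_i$ and of terms whose second leg has negative weight. The latter are killed by $1\otimes w_\nu^*$, and $(1\otimes w_\nu^*E_i)y$ is a multiple of $y_1$. Applying $1\otimes w_\nu^*$ to $(\Delta B_i)y=yB_i$, we find
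$$
q^m\,B_iy_0=y_0B_i\;.
$$
Lemma~\ref{le:unit} now gives $B_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\mathrm{cl}$ denote Clifford multiplication on $\Sp$. It is injective on $\fp$, and $[x,\mathrm{cl}(H)]=\mathrm{cl}([x,H])$ for $x\in\fk$ and $H\in\fp$.

Suppose first that no simple root lies in $\Lambda$. By Proposition~\ref{prop:van}, $\B$ and $U_q(\fm)$ have the same commutant on $\Sp_q$. By Proposition~\ref{prop:def}, $\End_\fk\Sp=\End_\fm\Sp$. But for $0\neq H\in\fa$, the operator $\mathrm{cl}(H)$ commutes with $\fm$ and not with $\fk$. This is a contradiction.

Suppose now that some simple roots lie in $\Lambda$. Such a root is orthogonal to the $\theta$-fixed weights. Two such roots are orthogonal to each other, since both their Cartan integers are even. So the corresponding $B_j$ commute with $U_q(\fm)$ and with one another. By Proposition~\ref{prop:van}, they are central in the image of $\B$ on $\Sp_q$.

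Split $\Sp$ into irreducible representations $\tau$ of $K$. Each $\tau_q$ is irreducible under $\B$, hence under $U_q(\fm)$. By Proposition~\ref{prop:def}, $\tau$ is irreducible under $\fm$. Take $\alpha_j\in\Lambda$ and put $x=e_j+\theta e_j\in\fk$. This element commutes with $\fm$, so it is a scalar on each $\tau$. As $\fk$ acts faithfully on $\fp$, it acts faithfully on $\Sp$, and so $x$ is central in $\fk$. For irreducible $X$, a non-zero central element of $\fk$ acts invertibly on $\fp$. But $x$ commutes with the kernel of $\alpha_j$ in $\fa$, which is non-zero because the rank is at least two. This is again a contradiction.
\end{proof}

\end{document}
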